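\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,titlesec,enumerate}
\usepackage[margin=1in]{geometry}
\titleformat{\section}{\normalsize\centering}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalsize\centering}{\thesubsection.}{1em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\OD}{\mathrm{OD}^{\Omega}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ran}{\operatorname{ran}}
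\newcommand{\rest}{\mathbin{\restriction}}
\newcommand{\Treg}{``$\AD_\R+\Theta$ is regular''}

\title{\normalsize\bfseries THREADS AND STABLE HULLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a shorter proof of Trang's theorem that failures of square above a
cardinal $\kappa=\kappa^\omega$ yield a model of \Treg. The limit stage of the
core model induction is reduced to one stability lemma: along an increasing
chain of sufficiently closed hulls of HOD, every ordinal definable property of
the pullback strategies is eventually constant.
\end{abstract}

A sequence $\langle C_\xi\rangle$, indexed by the limit ordinals below $\alpha$,
is \emph{coherent} if each $C_\xi$ is club in $\xi$ and $C_\eta=C_\xi\cap\eta$
whenever $\eta$ is a limit point of $C_\xi$. A \emph{thread} is a club that could
be appended as $C_\alpha$. The principle $\square(\alpha)$ says that some
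coherent sequence of length $\alpha$ has no thread. We reprove the main theorem
of \cite{Tr}.

\begin{theorem}[Trang]\label{main}
Let $\kappa$ be an infinite cardinal with $\kappa^\omega=\kappa$, and assume that
$\square(\alpha)$ fails for all regular $\alpha\in[\kappa^+,(2^\kappa)^+]$. If
$G\subseteq\mathrm{Col}(\omega,\kappa)$ is generic over $V$, then $V[G]$ has a
transitive model of \Treg\ that contains all its reals and ordinals.
\end{theorem}

Under $\mathsf{PFA}$ the hypothesis holds with $\kappa=\omega_2$. Earlier lower
bounds from failures of square are due to Schimmerling \cite{Sch}, Steel
\cite{St}, and Jensen, Schimmerling, Schindler and Steel \cite{JSSS}.

The hardest part of \cite{Tr} is the limit stage, which adapts Sargsyan's method
from \cite{Sa2}. It builds a realizable strategy for a hod mouse, passes to a tail
with branch condensation, proves fullness preservation, and then proves
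condensation for a hull embedding. Each of the last two steps needs an auxiliary
hod pair above the hull and a mouse with infinitely many Woodin cardinals over
that pair. The condensation method is developed further in \cite{ST,ASTWZ}. The
coarse induction of \cite{KMS} avoids hod mice, but starts from supercompact
cardinals.

We replace these four steps by Lemma \ref{stable}, which is proved directly in
generic extensions of HOD. Fullness, condensation and the singularity of
$\Theta$ are three instances of it. An explicit two-round strategy then gives the
contradiction. We also shorten the earlier stages. Strategies are lifted by
threading their trees, without $\mathcal Q$-structures or pressing down, and no
coherent sequence in a mouse over $\R$ is needed.

Several ideas are borrowed. Fixing an ordinal parameter along simultaneous
genericity iterations is the device of \cite{Sa2}, and goes back to Woodin.
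Realizing a countable configuration inside a countably closed hull is used in
\cite{Tr}. Lemmas \ref{tall} and \ref{guess} follow arguments in \cite{Tr},
Lemmas \ref{cover} and \ref{woodin} follow \cite{St,Sch}, and Lemma \ref{succ} is
Wilson's argument \cite{Wi}, as adapted in \cite{Tr}, with the game removed. That
an iteration tree carries a coherent sequence is folklore.

Section 1 concerns $\AD^+$, and Section 2 proves Theorem \ref{main}. The general
inner model theory that we assume is stated in Subsection \ref{back}. It is also
background for \cite{Tr}, and none of it assumes a failure of square.

\section{SOME FACTS ABOUT $\AD^+$}

Models of $\AD^+$ are transitive and contain all reals and ordinals. We write
$\langle\theta_\alpha\rangle$ for the Solovay sequence, and $\Delta\rest\eta$ for
the sets in $\Delta$ of Wadge rank less than $\eta$. For the following results of
Martin, Moschovakis and Woodin see \cite{La}.

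\begin{fact}\label{ad}
Assume $\AD^+$. If every set of reals is Suslin, then $\AD_\R$ holds. The Suslin
co-Suslin sets are closed under projective definability. If
$\theta_\alpha<\Theta$, then all sets in $\Delta=\wp(\R)\rest\theta_\alpha$ are
Suslin, and if $\alpha$ is also a limit, then
$L(\Delta,\R)\models\AD_\R+\Theta=\theta_\alpha$.
\end{fact}

\begin{lemma}[$\mathsf{ZFC}$]\label{tall}
Let $\Delta$ be a pointclass closed under finite joins and projective
definability. Suppose that each member of $\Delta$ is Suslin in some
$L(A,\R)\models\AD^+$ with $A\in\Delta$, and that $\Delta$ has Wadge height
$\mathfrak c^+$. Then $L(\Delta,\R)$ satisfies \Treg.
\end{lemma}

\begin{proof}
Let $B\in L_\gamma(\Delta,\R)$ be a set of reals. An elementary substructure of
size $\mathfrak c$ containing $\R\cup\{B,\Delta\}$ meets $\Delta$ in a proper
initial segment. Collapsing it shows that $B\in L(A,\R)$ for some $A\in\Delta$.
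The Wadge rank of $B$ is less than $\mathfrak c^+$, so $B\in\Delta$. Hence
$L(\Delta,\R)$ satisfies $\AD^+$, all its sets of reals are Suslin, and its
$\Theta$ is the regular cardinal $\mathfrak c^+$.
\end{proof}

\section{THE LOWER BOUND}

Fix $\kappa$ and $G$ as in Theorem \ref{main}, and put $\lambda=2^\kappa$. We
derive a contradiction from
\begin{center}
$(\dag)$\quad in $V[G]$, no inner model containing $\R$ satisfies \Treg.
\end{center}
In $V[G]$ let $\Omega=\{A\subseteq\R: L(A,\R)\models\AD^+\}$. By \cite{Sa1},
$(\dag)$ implies that these models do not diverge, so $\Omega$ is a single Wadge
hierarchy. From now on $\Theta$ is its height and $\langle\theta_\alpha\rangle$ is
its Solovay sequence. We write $\OD$ for ``ordinal definable in $L(A,\R)$ for some
$A\in\Omega$''. By homogeneity, a subset of $V$ that is definable in $V[G]$ from
parameters in $V$ belongs to $V$.

Fix a large regular $\chi$. In $V$, call $X\prec H_\chi$ \emph{good} if
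$|X|=\kappa\subseteq X$, $X^\omega\subseteq X$, and $X$ contains the objects of
$H_\chi$ fixed so far in the argument. Every subset of $H^V_\chi$ that is countable
in $V[G]$ is contained in a good $X$. Let $\pi_X:M_X\to X$ invert the transitive
collapse, and put $y_X=\pi_X^{-1}(y)$. Note that $\HC^V\subseteq X$, and that
$X[G]\prec H_\chi[G]$ is countable in $V[G]$ and meets $V$ in $X$.

\subsection{BACKGROUND FROM INNER MODEL THEORY}\label{back}

We use the hybrid mice of \cite{SchT} and the hod mice of \cite{Sa1}. As in
\cite{St,Tr}, results first written for pure mice are quoted in their relativized
forms.

A strategy may be restricted to a specified class of stacks of trees, called its
\emph{plays}. It has \emph{hull condensation} if hulls of its plays are again its
plays. In that case a hull that moves the base model by an embedding $k$ is a play
of the $k$-pullback. For a strategy $\Sigma$ with hull condensation,
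$\Lp^\Sigma(a)$ is the stack of sound $\Sigma$-premice over $a$ that project to
$a$ and are countably iterable. In $V$ this means that their countable elementary
substructures are $(\omega_1+1)$-iterable relative to the pullbacks of $\Sigma$.
The stack $\Lp^\Sigma(\R)$ is formed in $V[G]$, as in \cite{SchT}.

Suppose that the base model of $\Sigma$ lies in $H_{\kappa^+}$. An \emph{operator
over $\Sigma$} is either $\Sigma$ itself or a first-order $\Sigma$-mouse operator
that relativizes well. The latter assigns to each $a$ in a cone of $H_{\kappa^+}$
the least level of $\Lp^\Sigma(a)$ satisfying a fixed formula, with the base of the
cone as parameter. The first two facts concern $V$.

\begin{fact}[Core model; \cite{CMIP,JS,SS,CMI}]\label{K}
Let $J$ be an operator such that $J$ and the $J$-sharp operator extend to
$H_{\lambda^+}$. Let $a\subseteq\kappa$ be in the domain of $J$, and suppose that
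there is no $\lambda^+$-iterable $\M_1^{J,\sharp}(a)$. If $A\subseteq\lambda$ codes
$H_{\kappa^+}$, then $W=L^J_{\lambda^+}[A]$ has a core model $K=K^J(a)$, and
$K|\kappa^+$ does not depend on $A$. Let $\mathcal S$ be the stack of sound,
countably iterable $J$-mice that extend $K|\kappa^+$ and project to $\kappa^+$. If
$\mathcal S\in W$, then $\mathcal S=K|(\kappa^+)^{+K}$ and
$W\models\cof(o(\mathcal S))\ge\kappa^+$.
\end{fact}

\begin{fact}[Square; \cite{SZ,Sch}]\label{square}
Let $\mathcal S$ be the stack in Fact \ref{K}, or let $\mathcal S=\Lp^\Sigma(a)$,
where $\Sigma$ is a $\lambda^+$-strategy with hull condensation and
$a\in H_{\lambda^+}$ is self-wellordered. If $\nu=\cof(o(\mathcal S))$ is
uncountable, then $\square(\nu)$ holds.
\end{fact}

By our hypothesis, all these stacks have height of cofinality at most $\kappa$.

An $\omega_1$-strategy $\Sigma$ in $V[G]$ is \emph{grounded} if it has hull
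condensation, its base model lies in $H^V_{\kappa^+}$, and it is definable from
parameters in $V$. We allow $\Sigma=\emptyset$. It is \emph{interpretable} if one
formula defines $\Sigma\rest\HC^{W[g]}$ over $(W[g],W,\Sigma\rest W)$ whenever
$(W,\in,\Sigma\rest W)$ is a countable transitive model of $\mathsf{ZFC}$ that
contains the base model and is closed under $\Sigma$, and $g\in V[G]$ is set
generic over $W$. For a tree $T$, let $\Env(T)$ consist of the $A\subseteq\R$ for
which there is a real $z$ with $A\cap\sigma\in L(T,\sigma,z)$ for all countable
$\sigma\subseteq\R$.

\begin{fact}[Core model induction]\label{cmi}
Assume $(\dag)$. Suppose that, in $V$, $\M_1^{J,\sharp}(a)$ exists and is
$\lambda^+$-iterable for every operator $J$ over a grounded strategy and every
$a\in H_{\kappa^+}$ in its domain. Then the following hold in $V[G]$.
\begin{enumerate}[(a)]
\item Every grounded interpretable strategy belongs to $\Omega$.
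\item If $\Theta$ is $\theta_0$ or some $\theta_{\alpha+1}$, then there are a
grounded $\Sigma$ and a tree $T\in V$ such that:
\begin{enumerate}[(i)]
\item for countable transitive $a$ containing the base model, each subset of $a$ in
$L(T,a)$ lies in a sound $\Sigma$-mouse over $a$ that projects to $a$, belongs to
$L(T,a)$, and has a strategy in $\Omega$;
\item if $\Env(T)\subseteq\Lp^\Sigma(\R)$, then $\R\setminus p[T]$ has no scale
whose norm relations all belong to $\Env(T)$.
\end{enumerate}
\end{enumerate}
\end{fact}

This is Woodin's induction on the scale pattern, run over $V[G]$ as in
\cite{St,CMI}, with the scale analysis of \cite{SchT}; see also
\cite{TW}.\footnote{The analysis in \cite{SchT} asks for scales on $\Sigma$ and its
complement that are projective in $\Sigma$. In (a) these exist. Interpretability
gives absolutely complementing trees for $\Sigma$ in $\M_1^{\Sigma,\sharp}$. Their
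images in the direct limit of the countable iterates project to $\Sigma$ and its
complement, and this direct limit is coded projectively in $\Sigma$.}
In (b), $T$ is the tree of a scale on a universal set for the inductive-like
pointclass reached by the induction, and (i) is mouse capturing. Clause (ii)
combines two theorems. A scale as described gives a self-justifying system
\cite[\S4.3]{Wi}, and such a system guides a strategy beyond $\theta_\Sigma$
\cite[Ch.~5]{CMI}, to which the induction applies again.

Call a hod pair \emph{full} if its strategy lies in $\Omega$, has branch
condensation and is $\Omega$-fullness preserving. A \emph{join of full pairs} is a
pair $(\bigcup_{\alpha<\nu}Q(\alpha),\bigoplus_{\alpha<\nu}\Sigma_\alpha)$, where
$\nu$ is a countable limit ordinal and the $(Q(\alpha),\Sigma_\alpha)$ are full
pairs extending one another.

\begin{fact}[Hod pairs; \cite{Sa1}]\label{hod}
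Assume $(\dag)$, and that the Solovay sequence has limit length.
\begin{enumerate}[(a)]
\item Full pairs can be compared. Their strategies are commuting and positional,
have hull condensation, and are the pullbacks of their tails. Their direct limits
are the hod initial segments $\Hh(\alpha)$ of a structure $\Hh$ of height $\Theta$.
A pair with limit $\Hh(\alpha)$ has Wadge rank in
$[\theta_\alpha,\theta_{\alpha+2})$. The bounded subsets of $\Theta$ in $\Hh$ are
the $\OD$ ones, and the Woodin cardinals of $\Hh$ are $\theta_0$ and the
$\theta_{\alpha+1}$. Comparison also works above a common hod initial segment
$(R,\Lambda)$, so the direct limit systems of iterations above $R$ are $\OD$ from
$\Lambda$.
\item If $(Q,\Sigma)$ is a full pair, or a join of full pairs with
$\Sigma\in\Omega$, then each subset of $Q$ that is $\OD$ from $\Sigma$ lies in a
$\Sigma$-mouse over $Q$ with a strategy in $\Omega$.
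\item Joins of full pairs are interpretable. Moreover, let $(P,\Sigma)$ be a full
pair with $P=P(\gamma+\omega)$, and let $k:Q\to P$ be elementary with
$k(R)=P(\gamma)$. Let $g$ be $Q$-generic for a poset smaller than some Woodin
cardinal of $Q$. Then a fixed formula defines over $Q[g]$, from $R$, the
restriction to $\HC^{Q[g]}$ of the $k$-pullback strategy of $R$.
\item (Generic comparison.) Let $(R,\Lambda)$ be full. Let $W\ni R$ be a countable
transitive model of $\mathsf{ZFC}$ on whose generic extensions $\Lambda$ is
uniformly definable. For each poset in $W$ there is a $\Lambda$-iterate of $R$, by
a stack in $W$, that is an iterate of every nondropping $\Lambda$-iterate given by
a countable stack in an extension by that poset.
\end{enumerate}
\end{fact}

\subsection{LIFTING, COVERING AND $\M_1^{J,\sharp}$}

This subsection takes place in $V$.

\begin{definition}
A \emph{strategy system} on a structure $P\in H_{\lambda^+}$ assigns to each
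$c\prec P$ of size at most $\kappa$ a $\kappa^+$-strategy $\Sigma_c$ for the
collapse of $c$, with hull condensation. We require that $\Sigma_c$ be the pullback
of $\Sigma_d$ when $c\subseteq d$, and that there be at most $\kappa$ strategies
$\Sigma_c$ with $c$ countable.
\end{definition}

Since $\kappa^\omega=\kappa$, the pullbacks of a grounded strategy form such a
system. If $X$ is good, the last requirement puts $\Sigma_c$ in $X$ for every
countable $c\prec P$. Countable closure and elementarity therefore give the
following reflection principle.
\begin{quote}
(R) Let $c\prec P$ and $c\subseteq u\subseteq H_{\lambda^+}$, with $u$ countable.
Given countably many relations in $X$, there is an injection $r:u\to X$ that
preserves them and their complements, is elementary on $c$, and satisfies
$\Sigma_{r[c]}=\Sigma_c$.
\end{quote}

\begin{lemma}\label{lift}
A strategy system on $P$ consists of the pullbacks of a $\lambda^+$-strategy for
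$P$ with hull condensation.
\end{lemma}

\begin{proof}
Call a stack \emph{correct} if each of its countable hulls is a play of the
corresponding $\Sigma_c$. Correct stacks have wellfounded models and are closed
under hulls. A tree has at most one correct cofinal branch, as one sees in a
countable elementary substructure containing two candidates. It follows that the
correct stacks of size at most $\kappa$ on the collapse of $c$ are the plays of
$\Sigma_c$. It remains to find a correct branch for a correct $\T$ of limit length
$\ell<\lambda^+$. Take a good $X\ni\T$, and let $b=\Sigma_{X\cap P}(\T_X)$.

If $\cof(\ell)=\omega$, then countable closure gives $b\in M_X$. Every countable
hull of $\T^\frown\pi_X(b)$ that belongs to $X$ is a hull of $\T_X^\frown b$. By
elementarity, $\pi_X(b)$ is correct.

If $\cof(\ell)>\omega$, then any cofinal branch is correct, since a countable hull
factors through a proper initial segment of $\T$. When $\cof(\ell)\le\kappa$, the
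set $\pi_X[b]$ generates such a branch. Otherwise let $D\subseteq\ell$ be a club of
order type $\cof(\ell)$. For each limit point $\xi$ of $D$, let
$C_\xi=D\cap[0,\xi)_\T$. If this set is bounded in $\xi$, then $\cof(\xi)=\omega$,
and we append a cofinal $\omega$-sequence from $D$. The resulting sequence is
coherent, so it has a thread. The limit points of the thread are linearly ordered
by $\T$, and they generate a cofinal branch.
\end{proof}

\begin{lemma}\label{cover}
Let $\Sigma$ be given by Lemma \ref{lift}, and let $a\in H_{\lambda^+}$ be a
self-wellordered transitive structure coding $P$. For good $X$,
\[
\Lp^{\Sigma_{X\cap P}}(a_X)=\pi_X^{-1}(\Lp^\Sigma(a)).
\]
\end{lemma}

\begin{proof}
The right side is an initial segment of the left. If it is proper, let $N$ be the
first level of the left side that includes it and projects to $a_X$. By Fact
\ref{square}, $X$ is cofinal in $\Lp^\Sigma(a)$. Let $N^*$ be the fine ultrapower
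of $N$ by the restriction of $\pi_X$ to the right side.

A countable elementary substructure of $N^*$ has elements $[u_i,f_i]$. By
\L o\'s's theorem, its diagram of the relevant degree is expressed by the
membership of tuples of the $u_i$ in countably many sets in $X$. Apply (R) to these
sets. Then $[u_i,f_i]\mapsto f_i(\pi_X^{-1}(r(u_i)))$ embeds the substructure into
$N$, without changing the pullback strategy. So $N^*$ is a countably iterable
$\Sigma$-premouse. It is sound, projects to $a$, and includes all of
$\Lp^\Sigma(a)$. This is impossible.
\end{proof}

\begin{lemma}\label{woodin}
The hypothesis of Fact \ref{cmi} holds.
\end{lemma}

\begin{proof}
Let $J$ be an operator over a grounded $\Sigma$. Lemma \ref{lift} extends $\Sigma$
to $H_{\lambda^+}$. Lemma \ref{cover} extends any mouse operator over $\Sigma$, by
$J(a)=\pi_X(J(a_X))$.

Let $a\subseteq\kappa$ be in the domain of $J$, let $X$ be good, and put
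$\xi=X\cap\kappa^+$. Lemma \ref{cover}, applied to $L^J_{\kappa^+}[a]$, gives
$\wp(\xi)\cap L^J[a]\subseteq M_X$. Thus $\pi_X$ induces a countably complete
$L^J[a]$-ultrafilter on $\xi$, and Kunen's argument gives the $J$-sharp of $a$. The
sharp operator extends to $H_{\lambda^+}$ as before.

If the required $\M_1^{J,\sharp}(a)$ does not exist, let $\mathcal S$ be as in Fact
\ref{K}. Its height has cofinality at most $\kappa$, so
$|\mathcal S|=\kappa^+\le\lambda$. Choose $A\subseteq\lambda$ coding
$H_{\kappa^+}$, $\mathcal S$, and a cofinal map from $\kappa$ to $o(\mathcal S)$.
This contradicts Fact \ref{K}.
\end{proof}

A sound mouse that projects to its base has at most one strategy in $\Omega$. So
if the base is in $V$ and $\Sigma$ is grounded, such a $\Sigma$-mouse with a
strategy in $\Omega$ belongs to $V$ and is countably iterable there. We can
therefore apply Lemma \ref{cover} to the mice given by Facts \ref{cmi} and
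\ref{hod}.

\subsection{PASSING SUCCESSOR STAGES}

From now on we work in $V[G]$ unless we say otherwise.

\begin{lemma}\label{succ}
The Solovay sequence of $\Omega$ has limit length.
\end{lemma}

\begin{proof}
Otherwise take $\Sigma$ and $T$ from Fact \ref{cmi}(b), with $T$ a tree on
$\omega\times\eta$. Let $a$ be $H^V_{\kappa^+}$ with a wellorder. For every good
$X$, clause (i) and Lemma \ref{cover} give
\begin{equation}\label{LT}
\wp(a_X)\cap L[T,a_X]\subseteq M_X.
\end{equation}

Let $A\in\Env(T)$, and choose $X$ with $A\in X[G]$. By (i), $A\cap X[G]$ lies in a
mouse $N$ over $\HC^{M_X[G]}$. Applying \eqref{LT} to a name for a code of $N$ gives
$N\in M_X[G]$. Every countable substructure of $\pi_X(N)$ that belongs to $X[G]$
embeds into $N$. By elementarity, $\pi_X(N)$ is countably iterable, and it contains
$A$. Thus $\Env(T)\subseteq\Lp^\Sigma(\R)$. We contradict (ii) by constructing a
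scale.

Fix a regular $\zeta<\chi$ with $\zeta>\lambda$ and $T\in H_\zeta$. A \emph{code}
is a formula together with a real $x$. It codes the subset of, or function on,
$\eta^{<\omega}$ that it defines over $L_\zeta[T,x]$ from $T$ and $x$. The
\emph{type} of $u\in\eta^n$ is the set of codes of sets containing $u$. A
\emph{measure} on $\eta^n$ is a set of codes that agrees, on each countable set of
codes, with the type of some $u\in\eta^n$. It is thus a countably complete
ultrafilter on the coded sets. Write $[F]_\mu$ for the rank of a coded
ordinal-valued function $F$ modulo $\mu$.

Fix a good $X$. For $u\in\eta^{<\omega}$, consider the set of $(p,\dot e)\in a$
such that $p$ forces $\dot e$ into the type of $u$. Its intersection with $X$ is in
$L[T,a_X]$, so by \eqref{LT} it equals $A_u\cap X$ for some $A_u\in X$. By
elementarity, on each member of $a$ the set $A_u$ agrees with the corresponding set
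for some $u'$. Hence $A_u$ names a measure $\mu_u\in X[G]$, which is unaffected by
finite changes to $G$ and agrees on $X[G]$ with the type of $u$. The set
$\mathcal C$ of all $\mu_u$ is countable. Every measure agrees on $X[G]$ with a
member of $\mathcal C$.

Let $\rho_x(u)$ be the rank of $u$ in $T_x$. We take it to be $\infty$ if $u$ lies
on an infinite branch, and $0$ if $u\notin T_x$. For $\mu\in\mathcal C$ and
$x\notin p[T]$, put $\psi_\mu(x)=[\rho_x]_\mu$. On a countable set of reals the
norm relations of $\psi_\mu$ are computed from $T$ and a single $u$. So they belong
to $\Env(T)$.

Suppose that these norms do not form a scale, as witnessed by $x_k\to x$ with every
$\psi_\mu(x_k)$ eventually constant. Whenever we choose $\mu_i\in\mathcal C$ below,
let $F_i=\rho_{x_k}$ for a sufficiently large $k$. There is a measure
$\mu_n\in\mathcal C$ on some $\eta^n$, concentrating on $T_x$, with $\rho_x>F_n$
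almost everywhere. (If $x\in p[T]$, take $n=0$.) We find measures
$\mu_i\in\mathcal C$ and coded maps $s_i:\eta^i\to\eta^{i+1}$, for $i\ge n$, such
that:
\begin{enumerate}[(1)]
\item $\mu_{i+1}$ projects to $\mu_i$ and agrees on $X[G]$ with the image of
$\mu_i$ under $s_i$;
\item $s_n(u)\supset u$ and $s_{i+1}(u)\supset s_i(u\rest i)$ almost everywhere;
\item $F_{i+1}(u)<F_i(u\rest i)$ almost everywhere.
\end{enumerate}
At stage $i$, let $s_i(u)$ be the least node of $T_x$ that is allowed by (2) and has
$\rho_x(s_i(u))\ge F_i(u)$. Define $\mu_{i+1}$ by the second half of (1). By (2),
its projection agrees with $\mu_i$ on $X[G]$. Both measures belong to $X[G]$, so
they are equal. Also $\mu_{i+1}$ concentrates on $T_{x\rest(i+1)}$, which gives (3).
Now $F_{i+1}(u)<\rho_x(s_i(u\rest i))$ almost everywhere, so the recursion
continues.

Conditions (1)--(3) depend only on the names of the $\mu_i$ and on the ordinals
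represented by the $F_i$ and by the coordinates of the $s_i$. The tree of finite
sequences of such data satisfying (1)--(3) is unaffected by finite changes to $G$,
so it belongs to $V$. It has a branch, and hence a branch in $V$. Use this branch
from now on. Countable closure gives $\langle\mu_i\rangle\in X[G]$.

Choose in $X[G]$ a sequence $\langle F_i\rangle$ satisfying (3) with $[F_n]_{\mu_n}$
least. The set $\{v:F_{i+1}(v)<F_i(v\rest i)\}$ has a code in $X[G]$, so by (1) it
contains $s_i(u)$ for almost every $u$. By (2), the functions
$F_i'=F_{i+1}\circ s_i$ again satisfy (3), and $F_n'<F_n$ almost everywhere. This
contradicts minimality.
\end{proof}

\subsection{HULLS OF HOD}

Fact \ref{hod} now applies, and $\Hh\in V$. Suppose that $R$ is countable and
$k:R\to\Hh(\alpha)$ is elementary. Then $k$ factors through the direct limit map of
a full pair, and we can pull back the strategy of that pair to $R$. By Fact
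\ref{hod}(a), the result $\Sigma^k$ does not depend on the pair.

\begin{definition}
A \emph{hull} is a countable $Z\prec\Hh$. Let $\tau_Z:Q_Z\to Z$ invert its
collapse, and let $\Sigma_Z$ be the join of the $\tau_Z$-pullback strategies of the
$Q_Z(\alpha)$. Call $Z$ \emph{full} if $(Q_Z,\Sigma_Z)$ is a join of full pairs. In
that case, for $a\in Z$ let $|a|_Z\in\Hh$ be the image of $\tau_Z^{-1}(a)$ under
the direct limit map. Call $Z$ \emph{honest} if it is full and $|a|_Z=a$ for all
$a\in Z$.
\end{definition}

If $Y\prec H_\chi[G]$ is countable and contains $\Hh$, then $Y\cap\Hh$ is honest.
Indeed, for $\alpha\in Y$ take a full pair in $Y$ with limit $\Hh(\alpha)$. The
direct limit of its iterates in $Y$ is again an iterate, and its direct limit map
has range $Y\cap\Hh(\alpha)$. In particular, $X\cap\Hh$ is honest for good $X$.

\begin{lemma}
$\Theta<\lambda^+$, and $\Theta$ has uncountable cofinality in $V[G]$.
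\end{lemma}

\begin{proof}
The continuum of $V[G]$ is $\lambda$, so the first claim follows from Lemma
\ref{tall} and $(\dag)$. If the second fails, a good $X$ is cofinal in $\Theta$.
Then $\Sigma_{X\cap\Hh}$ is grounded and interpretable, and its components are
Wadge cofinal in $\Omega$. This contradicts Fact \ref{cmi}(a).
\end{proof}

In the next lemma $K=\Hh|\theta_{\gamma+\omega+1}$, a model of $\mathsf{ZFC}$.
Suppose that $\bar K$ is countable and transitive, and $k:\bar K\to K$ is elementary
with $\gamma\in\ran(k)$. We write $R_k=k^{-1}(\Hh(\gamma))$, and $\Lambda_k$ for the
$k$-pullback strategy of $R_k$.

\begin{lemma}\label{generic}
Let $k_n:K_n\to K$, for $n<\omega$, be such maps with increasing ranges. Let $h_n$
be $K_n$-generic for a poset in $R_{k_n}$. After collapsing $\R$, each $k_n$ factors
elementarily as $K_n\to K_n^*\xrightarrow{k_n^*}K$ so that:
\begin{enumerate}[(a)]
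\item the first map fixes $R_{k_n}$ and its members, and the ranges of the $k_n^*$
increase;
\item $\R$ is the set of reals of a symmetric collapse extension of $K_n^*[h_n]$,
in which a fixed formula defines $\Lambda_{k_n}$ from $R_{k_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $\R$ generically as $\langle x_m\rangle$, and treat the pairs $(m,n)$ in
lexicographic order. At step $(m,n)$, choose a full pair with limit
$\Hh(\gamma+\omega+1)$ through which all the current maps factor. Use the pullback
strategy to iterate the current $n$th model between its Woodin cardinals
corresponding to $\theta_{\gamma+m+1}$ and $\theta_{\gamma+m+2}$. Do this so that
$x_m$ becomes generic over its extension by $h_n$ and the collapse generics already
chosen, and absorb $x_m$ into the next collapse generic. Copy the tree to all later
models and to the full pair. The direct limit map of the resulting iterate of that
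pair gives new embeddings into $K$. They commute with the old ones and have
increasing ranges.

For a fixed $m$, each model moves only finitely often, and the $n$th model moves
last at step $(m,n)$. Let $K_n^*$ be the direct limit of the successive $n$th
models. This is an $\R$-genericity iteration. The definability in (b) follows from
Fact \ref{hod}(c), applied at each stage.
\end{proof}

\begin{lemma}\label{count}
Among hulls $c$ that belong to $V$ and are countable there, $\Sigma_c$ is
determined by $\Sigma_c\rest\HC^V$, and it takes at most $\kappa$ values.
\end{lemma}

\begin{proof}
Given $c$, choose $\gamma$ well above it, and a hull $d\supseteq c\cup\{\gamma\}$
that is countable in $V$. Let $k$ invert the collapse of $d\cap K$. Run the
iteration of Lemma \ref{generic} once for $\R^V$ and once for $\R$, beginning with
any prescribed real of $V$. Then iterate a measure above the Woodin cardinals
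through the ordinals. Homogeneity of the collapse gives
\begin{equation}\label{transfer}
L(\Lambda_k,\R)^V\equiv L(\Lambda_k,\R)^{V[G]},
\quad\text{with parameters from }\R^V.
\end{equation}
Their theory without parameters is determined by that of $(K,\gamma)$, so it is the
same as for an honest hull. Hence they satisfy $\AD^+$, and $\Sigma_c$ is Suslin
and co-Suslin in them. Taking $d$ to include two given hulls proves the first claim.

Work in $V$, and let $\Delta$ be the class of sets projective in some
$\Sigma_c\rest\HC$. Its proper Wadge initial segments have size at most
$2^\omega\le\kappa$. If the second claim fails, then $\kappa=2^\omega$ and $\Delta$
has height $\kappa^+$. Take a self-wellordered transitive $a$ of size $\kappa^+$
containing $\Delta$ and a bijection between $\kappa$ and $\R^V$, and let $X$ be
good. Then $\Delta_X=\Delta\rest\xi$, where $\xi=X\cap\kappa^+$. By Lemma
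\ref{cover} with $\Sigma=\emptyset$, we have $\xi=\mathfrak c^+$ in $L(a_X)$. Lemma
\ref{tall}, applied there, shows that $\Delta_X$ generates a model of \Treg. So some
$L(\Lambda_k,\R)^V$ has a Wadge initial segment generating such a model. By
\eqref{transfer}, this contradicts $(\dag)$.
\end{proof}

The strategies $\Sigma_c\rest V$ therefore form a strategy system on $\Hh$. Let
$\Sigma$ be its extension from Lemma \ref{lift}. Let $\E$ be the longest initial
segment of $\Lp^\Sigma(\Hh)$ whose bounded subsets of $\Theta$ all lie in $\Hh$.
Here $\Hh$ counts as the first level.

\begin{lemma}\label{guess}
There is a good $X_0$ such that the following holds for every good
$X\supseteq X_0$. If $b\subseteq X\cap\Hh$ is $\OD$ from $X\cap\Hh$, then
$b=A\cap X$ for some $A\in X\cap\E$.
\end{lemma}

\begin{proof}
Put $Q=\Hh_X$. By honesty, the collapse of $b$ is $\OD$ from $\Sigma_{X\cap\Hh}$.
By Fact \ref{hod}(b) and Lemma \ref{cover}, it lies in a level of
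$\pi_X^{-1}(\Lp^\Sigma(\Hh))$ that has a strategy in $\Omega$. We are done if
$\E=\Lp^\Sigma(\Hh)$. We are also done if some $\E_{X_0}$ has no strategy in
$\Omega$. For then $\E_X$ has none when $X\supseteq X_0$, so the level in question
precedes $\E_X$.

Suppose therefore that $\rho_{n+1}(\E)<\Theta\le\rho_n(\E)$ for some $n$, and that
every $\E_X$ has a strategy in $\Omega$. Fix $X$, and put $N=\E_X$ and
$\delta=o(Q)$. Choose a hod initial segment $R$ of $Q$ such that some
$e\subseteq o(R)$ is $r\Sigma_{n+1}$ over $N$ but not in $Q$. If $\delta$ is
singular for the functions used in $n$-ultrapowers of $N$, choose $o(R)$ above the
corresponding cofinality. Let $\Lambda$ be the strategy of $R$.

Let $i:Q\to Q_\infty$ be the union of the direct limit maps for iterations of the
$Q(\alpha)$ above $R$. Let $N_\infty$ be the $n$-ultrapower of $N$ by $i$. By the
choice of $R$, the ultrapower map is continuous at $\delta$. So $N_\infty$ is a
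sound premouse over $Q_\infty$ that projects to $Q_\infty$, and $e$ is definable
over it.

The natural map $k:Q_\infty\to\Hh$ satisfies $k\circ i=\pi_X\rest Q$. It extends to
a weak $n$-embedding of $N_\infty$ into $\E$, by $[u,f]\mapsto\pi_X(f)(k(u))$. Each
countable substructure of $N_\infty$ thus embeds into some $\E_Y$. It therefore has
a strategy in $\Omega$, relative to the pullback strategy supplied by the direct
limit system of $Q_\infty$. By comparison of countable substructures, this property
and its height determine $N_\infty$. So $N_\infty$ and $e$ are $\OD$ from $\Lambda$,
by Fact \ref{hod}(a). Fact \ref{hod}(b) and the fullness of $Q$ now give $e\in Q$, a
contradiction.
\end{proof}

In particular $\Hh\in\E$. For good $X$, call a nonempty $Z\subseteq\Hh$
\emph{$X$-closed} if it is closed under all partial functions $\Hh^n\to\Hh$ in
$X\cap\E$. Such a $Z$ satisfies $X\cap\Hh\subseteq Z\prec\Hh$.

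\subsection{THE STABILITY LEMMA}

Fix a formula $\varphi$. For a triple $t=(t_0,t_1,t_2)$ of ordinals below $\Theta$,
a hull $Z$ and $a\in Z$, let $\Phi_t(Z,a)$ say that $\Sigma_Z$ belongs to
$L_{t_0}(\Omega\rest t_1,\R)$ and
\[
L_{t_0}(\Omega\rest t_1,\R)\models\varphi(Q_Z,\Sigma_Z,\tau_Z^{-1}(a),t_2).
\]
A property $\Phi(Z,a)$ is \emph{local} if for each $\eta<\Theta$ it agrees with some
$\Phi_t$, for some $\varphi$, on hulls $Z\subseteq\Hh|\eta$. By reflection, it is
enough that on those hulls it be an $\OD$ property of
$(Q_Z,\Sigma_Z,\tau_Z^{-1}(a))$. We say that $\Phi$ \emph{oscillates} on a chain
$Z_0\subseteq Z_1\subseteq\cdots$ if, for infinitely many $n$, there is $a\in Z_n$
for which $\Phi(Z_n,a)$ and $\Phi(Z_{n+1},a)$ differ.

\begin{lemma}\label{stable}
Let $X=X_0$ be as in Lemma \ref{guess}. No local property oscillates on a chain of
$X$-closed hulls.
\end{lemma}

\begin{proof}
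Suppose that one oscillates on $\vec Z$. The chain is bounded in $\Hh$, so we may
take the property to be $\Phi_t$. Put $\sigma=X\cap\Hh$. By Vop\v enka's theorem
there are $\Hh$-generic filters $h$ and $h_\sigma$, for posets in $\Hh$, such that
$\vec Z\in\Hh[h]$, $\sigma\in\Hh[h_\sigma]$, and $h_\sigma$ is $\OD$ from $\sigma$.
In particular $h_\sigma\in V$. Choose $\gamma$ so that $\Hh(\gamma)$ contains both
posets and includes every $Z_n$, and so that $t<\theta_\gamma$ coordinatewise. Put
$K=\Hh|\theta_{\gamma+\omega+1}$.

\medskip\noindent\emph{Step 1: oscillation is first order.}
For $k:\bar K\to K$ and $\bar h$ as in Lemma \ref{generic}, let $w(k)$ be the
supremum of the Wadge ranks of the sets projective in $\Lambda_k$. Enlarging
$\ran(k)$ does not decrease $w(k)$. The symmetric extension of $\bar K^*[\bar h]$
contains $\R$ and $\Lambda_k$, so it computes $w(k)$ and $\Omega\rest w(k)$. Suppose
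that $z\in\bar K[\bar h]$, $z\subseteq R_k$, and $k[z]$ is a hull. Then the
symmetric extension also computes $\Sigma_{k[z]}$, as a pullback of $\Lambda_k$. By
homogeneity there is a formula $\varphi^*$, depending only on $\varphi$, such that
\begin{equation}\label{star}
\bar K^*[\bar h]\models\varphi^*(R_k,z,a,s)
\iff s<w(k)\text{ and }\Phi_s(k[z],k(a)).
\end{equation}
Let $\mathrm{Osc}(R,\vec z)$ say that $\varphi^*(R,\cdot,\cdot,s)$ oscillates on
$\vec z$ for some $s$. The iteration fixes $R_k$ and $\vec z$, so
\begin{equation}\label{osc}
\bar K[\bar h]\models\mathrm{Osc}(R_k,\vec z)
\iff\text{some $\Phi_s$ with $s<w(k)$ oscillates on }\langle k[z_n]\rangle.
\end{equation}
Apply this to the $k$ obtained from a countable $Y\prec H_\chi[G]$ containing $\Hh$,
$\gamma$, $h$ and $\vec Z$. Honesty gives $w(k)\ge\theta_\gamma$. By elementarity,
$K[h]\models\mathrm{Osc}(\Hh(\gamma),\vec Z)$.

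\medskip\noindent\emph{Step 2: move a counterexample into $\sigma$.}
It is forced over $V$ that some extension of $K$, by a poset in $\Hh(\gamma)$,
satisfies $\mathrm{Osc}$ for a chain of $X$-closed subsets of $\Hh(\gamma)$. In $V$,
take a countable $D\prec H_\chi$ containing $\kappa$, $X$, $\Hh$, $\E$, $\gamma$ and
$h_\sigma$. Let $j$ invert its collapse, and put $\bar K=j^{-1}(K)$. Forcing over the
collapse of $D$ gives $\bar h$ and $\vec z$ such that $\bar K[\bar h]$ satisfies
$\mathrm{Osc}$ for $\vec z$, and each $j[z_n]$ is closed under the functions in
$D\cap X\cap\E$. These functions include the Skolem functions of $\Hh$, so the
$j[z_n]$ are hulls. By \eqref{osc}, some $\Phi_s$ with $s<w(j\rest\bar K)$ oscillates
on $\langle j[z_n]\rangle$.

By (R), there is $r:D\cap\Hh\to\sigma$ that preserves all relations on $\Hh$ in
$D\cap X\cap\E$ and leaves the pullback strategy unchanged. By Lemma \ref{count}, the
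strategy is unchanged in $V[G]$ as well. Put $y_n=r[j[z_n]]$. Then $\Phi_s$
oscillates on $\langle y_n\rangle$. Since $r$ preserves graphs and domains, each
$y_n$ is closed under the functions in $D\cap X\cap\E$.

\medskip\noindent\emph{Step 3: extend the hulls.}
Let $c_n$ be the Skolem hull of $(D\cap K[h_\sigma])\cup y_n$ in $(K[h_\sigma],K)$.
We claim that
\begin{equation}\label{trace}
c_n\cap\sigma=y_n.
\end{equation}
Let $f$ be a Skolem function with parameters in $D$. The part of its graph that lies
in $\sigma$ is $\OD$ from $\sigma$. By Lemma \ref{guess}, it is $A\cap X$ for some
$A\in X\cap\E$. By elementarity of $X$, this $A$ is unique and is a partial function
on $\Hh$. Uniqueness gives $A\in D$, so $y_n$ is closed under $A$. This proves
\eqref{trace}.

Let $k_n:K_n[h_n]\to K[h_\sigma]$ invert the collapse of $c_n$, and put
$\sigma_n=k_n^{-1}(\sigma)$. Then $k_n[\sigma_n]=y_n$. Since $D\cap K\subseteq c_n$,
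we also have $w(k_n\rest K_n)\ge w(j\rest\bar K)>s$.

\medskip\noindent\emph{Step 4: fix the ordinals.}
Apply Lemma \ref{generic} to the maps $k_n\rest K_n$. The maps
$e_n=(k_{n+1}^*)^{-1}\circ k_n^*$ extend to elementary embeddings
$K_n^*[h_n]\to K_{n+1}^*[h_{n+1}]$ with $e_n(\sigma_n)=\sigma_{n+1}$. Each $K_n^*$
contains $s$, and $e_n(s)\ge s$ coordinatewise. Thus the coordinates of $k_n^*(s)$
are nonincreasing in $n$, and so $e_n(s)=s$ for all large $n$. For such $n$,
\eqref{star} and the elementarity of $e_n$ give
\[
\Phi_s(y_n,a)\iff\Phi_s(y_{n+1},a)\qquad\text{for all }a\in y_n.
\]
This contradicts Step 2.
\end{proof}

\subsection{REACHING $\AD_\R+\Theta$ IS REGULAR}

Fix a good $X$ with $X_0\in X$, and put $\sigma=X\cap\Hh$.

\begin{lemma}\label{three}
Let $Z$ be an $X$-closed hull.
\begin{enumerate}[(a)]
\item $Z$ is full.
\item If $f:\Hh\to\Hh$ is in $X\cap\E$, then $|f(a)|_Z=f(|a|_Z)$ for all $a\in Z$.
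\item Some $g:\Hh\to\Hh$ in $X\cap\E$ maps a proper initial segment of $\Hh$ onto an
unbounded subset of $\Hh$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each local $\Phi$ there is a hull $Z_\Phi$ such that $\Phi(Z,a)\iff\Phi(Z',a)$
whenever $Z_\Phi\subseteq Z\subseteq Z'$ are $X_0$-closed hulls and $a\in Z$.
Otherwise we could build a chain contradicting Lemma \ref{stable}. If
$\Phi\in X[G]$, we can choose $Z_\Phi\in X[G]$, and then $Z_\Phi\subseteq\sigma$. So
the equivalence holds for all $X$-closed hulls $Z\subseteq Z'$.

The property ``$Z$ is full'' is local. So is ``$Z$ is full and $f(|a|_Z)=|b|_Z$'',
because the bounded parts of $f$ belong to $\Hh$. Take a good
$Y\supseteq X\cup Z$, and compare $Z$ with the honest hull $Y\cap\Hh$. This proves
(a) and (b).

Suppose that (c) fails. As $X$ is countable and $\cof(\Theta)>\omega$, some
$\Hh|\eta$ with $\eta<\Theta$ is $X$-closed. Then $\eta$ is a limit point of the
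Solovay sequence. By Fact \ref{ad} and $(\dag)$, $\eta$ is singular in
$L(\Omega\rest\eta,\R)$. A witnessing map is ordinal definable there from some set of
reals $B$. Take the union of the ranges of all maps into $\eta$ with the same domain
and the same definition, from sets Wadge below $B$. This union is ordinal definable
and cofinal in $\eta$. It is a surjective image of $\R$ in that model, so its order
type is less than $\eta$. Its increasing enumeration $h$ belongs to $\Hh$.

Let $\Psi(Z)$ say that $Z$ is full and that, for $I=\{|\xi|_Z:\xi\in Z\cap\Theta\}$,
some function in $\Hh$ maps a bounded subset of $I$ cofinally into $I$. This
property is local. For good $Y\supseteq X\cup\{h\}$, the hull $Y\cap(\Hh|\eta)$ is
honest and $X$-closed, and $h$ witnesses $\Psi$ for it. Hence $\Psi(\sigma)$ holds,
with a witness $h'\in\Hh$. Lemma \ref{guess} gives $g\in X\cap\E$ with
$g\cap X=h'\cap X$. By elementarity, $g$ is a function mapping a bounded subset of
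$\Theta$ cofinally into $\Theta$. Extending it by $0$ gives (c) after all.
\end{proof}

Choose a successor ordinal $\alpha\in X$ such that $g[\Hh(\alpha)]$ is unbounded in
$\Hh$. Let $(R,\Lambda_0)$ be the full pair given by $X\cap\Hh(\alpha)$. For a
nondropping $\Lambda_0$-iterate $S$, with direct limit map $i_S$, put
\[
Z_S=\{f(u): f\in X\cap\E,\ f:\Hh\to\Hh,\ u\in\ran(i_S)\}.
\]
This is an $X$-closed hull. Write $Q_S$, $\tau_S$, $\Sigma_S$ for its collapse,
embedding and strategy. The bounded parts of each $f$ below $o(\Hh(\alpha))$ belong
to $X\cap\Hh(\alpha)\subseteq\ran(i_S)$. Hence $Z_S\cap\Hh(\alpha)=\ran(i_S)$, and
$|\cdot|_{Z_S}$ is the identity on this set. By Lemma \ref{three}(b), $Z_S$ is
honest.

The stack from $R$ to $S$ also acts on $\E_X$. Its last model embeds into $\E$ by
$[a,f]\mapsto\pi_X(f)(i_S(a))$, and the image of $\Hh_X$ in that model is $Q_S$. We
may therefore define a strategy $\Lambda$ for $\E_X$ in a game with two rounds.
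\begin{quote}
The first round is a stack on $R$, played by $\Lambda_0$. If it ends without a drop
in $S$, the second round is a stack on a hod initial segment of $Q_S$, played by
$\Sigma_S$.
\end{quote}
The division into rounds is part of the play, and hulls respect it.

\begin{lemma}\label{new}
$\Lambda$ is grounded and interpretable.
\end{lemma}

\begin{proof}
The strategy is definable from $X$ and $\alpha$. For hull condensation, let
$(\T',\U')$ be a hull of a play $(\T,\U)$. Then $\T'$ is by $\Lambda_0$. Let $S'$ and
$S$ be the iterates of $R$ given by $\T'$ and $\T$. The hull embedding gives a map
$k:Q_{S'}\to Q_S$ that commutes with the iteration maps from $\E_X$, and $\U'$ is by
the $k$-pullback of $\Sigma_S$. We must show that this pullback is $\Sigma_{S'}$.

The pullback is $\Sigma_Z$, where $Z=\ran(\tau_S\circ k)$, and $Z$ is $X$-closed. On
$S'$ it agrees with the tail of $\Lambda_0$. Indeed, for any stack $\mathcal W$ on
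$S'$, the stack ${\T'}^\frown\mathcal W$ is a hull of $\T^\frown k\mathcal W$. Thus
$|i_S(k(a))|_Z=i_{S'}(a)$ for $a\in S'$. By Lemma \ref{three}(b),
\[
|f(i_S(k(a)))|_Z=f(i_{S'}(a))
\]
for all $f:\Hh\to\Hh$ in $X\cap\E$. This says that $\tau_{S'}$ is the direct limit
map of $(Q_{S'},\Sigma_Z)$. So $\Sigma_Z$ is the $\tau_{S'}$-pullback strategy, which
is $\Sigma_{S'}$.

For interpretability, let $W$ be closed under $\Lambda$. Plays with an empty first
round give $\Sigma_\sigma$. By Fact \ref{hod}(c), $W$ therefore interprets
$\Sigma_\sigma$, and in particular $\Lambda_0$. Given a poset in $W$, let $S^*$ be the
iterate supplied by Fact \ref{hod}(d). Plays whose first round ends in $S^*$ give
$\Sigma_{S^*}$. This is the strategy of a join of full pairs, so $W$ interprets it
too. If a first round in the generic extension ends in $S$, then $S^*$ is an iterate
of $S$, and so $Z_S\subseteq Z_{S^*}$. The extension finds the iteration map by
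comparison, and computes $\Sigma_S$ as the pullback of $\Sigma_{S^*}$ along the
induced map $Q_S\to Q_{S^*}$. This description is uniform in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{new} and Fact \ref{cmi}(a), $\Lambda\in\Omega$. Every member of
$\Hh(\alpha)$ lies in the range of some $i_S$, so the union of the $Z_S$ includes the
unbounded set $g[\Hh(\alpha)]$. As the $Z_S$ are honest, Fact \ref{hod}(a) shows that
the $\Sigma_S$ are Wadge cofinal in $\Omega$. But all of them are projective in
$\Lambda$. This contradiction refutes $(\dag)$.
\end{proof}

\section{A QUESTION}

The proof of Lemma \ref{stable} uses only Lemma \ref{guess}, the principle (R) and
genericity iterations. The statement of Lemma \ref{guess} is about traces of
definable sets, but its proof passes through mice.

\begin{question}
Can one deduce from the failures of square, without mouse capturing, that every
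subset of $X\cap\Theta$ that is $\OD$ from $X\cap\Theta$ is the trace of a member of
$X$, for all sufficiently large good $X$?
\end{question}

\end{document}
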